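# Global Convergence of the EM Algorithm Under Gaussian Mixture Models with Unknown Covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the covariance of a Gaussian mixture is estimated, the known guarantees for the Expectation-Maximization (EM) algorithm assume separated components and a start near the truth. Whether a global guarantee is possible has been open even for two components.

We answer this question for two Gaussians with unknown weights, means and common covariance, in every dimension and at every positive separation. Arbitrary starts do not suffice: if the true weights are unequal, population EM collapses to a single Gaussian from half of all small, unbalanced random starts. Collapse is the only way population EM can fail. With $n$ observations in dimension $d$, EM converges to the global maximum likelihood estimator from every start whose log-likelihood exceeds that of the best single Gaussian by $Cd\log^4 n$. This condition involves only the data and is sharp up to the logarithmic factor. A line search along random directions meets it once $n$ is polynomial in $d$. For any number $L$ of components with collinear means, population EM converges to the truth exactly when some iterate beats the best $(L-1)$-component fit, and a finite-sample version holds for $n\gtrsim d\log^2n$.

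*Keywords:* EM algorithm; Gaussian mixture models; Global convergence; Likelihood ratio; Total positivity.

## 1 Introduction

Let $X_1,\dots,X_n$ be independent copies of a vector $X\in\mathbb R^d$ with density

$$p(x)=\sum_{\ell=1}^L\pi_\ell^*\,\varphi(x;\mu_\ell^*,\Sigma^*). \tag{1.1}$$

Here $\varphi$ is the Gaussian density, $L\ge2$, the weights are positive, the means are distinct and $\Sigma^*\succ0$. The usual estimator of $\theta^*=(\pi^*,M^*,\Sigma^*)$, where $M^*$ collects the means, is the EM algorithm [9].

Bing, Kong and Li [4] proved that EM is nearly rate-optimal under (1.1) when the components are sufficiently separated and the start is close to $\theta^*$. They note that existing global results rely on a known covariance. They leave open whether a global guarantee is possible without it, even for $L=2$.

An unknown covariance creates a specific difficulty. A single Gaussian then matches the first two moments of the data. It is therefore a degenerate critical point of the likelihood, and no second-order effect pushes EM away from it. We show that this point can attract EM, and that for two components it is the only obstacle.

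### 1.1 Related literature

Local analyses go back to [1] and cover unknown covariance in [4, 5]. Global convergence for two components with known covariance is proved in [7, 19, 20], and with learned weights and symmetric means in [21]. In that setting EM escapes from fits that use only one component [23]. With three or more components and fixed weights there are bad local maxima [11]. Over-parameterized gradient EM avoids them when the covariance is known and the components are well separated [24]. Dwivedi et al. [10] let EM estimate the variance, but their data come from a single Gaussian.

The closest work is by Balanov and Bendory [3]. For univariate mixtures with known variance, they prove that population EM with learned weights converges from every start with distinct means. Theorem 4 below shows that this statement becomes false when the variance is estimated.

| | Components | Covariance | Separation | Start | Finite sample |
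|---|---|---|---|---|---|
| [7, 19, 20] | 2, known weights | known | any | random | yes |
| [3] | any $L$, $d=1$ | known | any | distinct means | no |
| [24] | any $L$ | known | large | random | yes |
| [4] | any $L$ | unknown | logarithmic | near $\theta^*$ | yes |
| This work | 2 | unknown | any | random line search | yes |
| This work | any $L$, collinear | unknown | any | beats $L-1$ components | yes |

Several of our tools have precedents. Counting sign changes of mixture densities is classical [13, 15], and it is the basis of [3]. Comparing mixtures of different variances by deconvolution is used in [12]. Stein's identity is applied to stationary points with known covariance in [6].

### 1.2 Our contributions

**Population level.** We call the true means *collinear* if they lie on a line. This covers every mixture with $L=2$ and every mixture with $d=1$. For collinear means we identify the basin of attraction of the truth exactly (Theorem 2). We also show that EM can start outside it (Theorem 4).

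**Sample level.** Our main result is Theorem 6. For two components, every start that passes a likelihood ratio test against one Gaussian, at a threshold of order $d\log^4n$, leads to the maximum likelihood estimator (MLE). This certifies global optimality in a nonconcave problem without reference to $\theta^*$. Theorem 5 gives a coarser certificate for every $L$.

**Initialization.** A direction whose correlation with the discriminant tends to zero can be enough to pass the test (Theorem 8). This gives a global guarantee for EM from random directions, with all parameters unknown (Corollary 9).

We do not prove global convergence of plain EM for non-collinear means. Our constants also depend on the true weights and separations, and are not uniform as these degenerate.

Section 2 reviews the algorithm. Sections 3 and 4 treat the population and sample levels, and Section 5 treats initialization. The proofs are in the Appendix.

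**Notation.** We write $|\cdot|$ for the Euclidean norm and $\|x\|_\Sigma^2=x^\top\Sigma^{-1}x$. The standard normal density is $\phi$, and $\mathbb E_n$ is the sample average. Constants $c,C$ depend only on the numbers of components, on $\pi^*$ and on the distances $\|\mu_k^*-\mu_\ell^*\|_{\Sigma^*}$. They do not depend on $n$, $d$ or the conditioning of $\Sigma^*$. We use the distance

$$\operatorname{dist}(\theta,\theta')=\max_j|\pi_j-\pi_j'|+\max_j\|\mu_j-\mu_j'\|_{\Sigma^*}+\|\Sigma^{*-1/2}(\Sigma-\Sigma')\Sigma^{*-1/2}\|_{\rm op},$$

minimized over relabelings.

## 2 The EM algorithm under the $L$-GMM

We fit a mixture $q_\theta$ with $K$ components, positive weights and a common covariance $\Sigma\succ0$. Let $P=\mathbb E$ at the population level and $P=\mathbb E_n$ at the sample level. Let $\bar X$ and $S$ be the mean and covariance of $X$ under $P$.

The E-step computes the responsibilities $\gamma_j(x;\theta)=\pi_j\varphi(x;\mu_j,\Sigma)/q_\theta(x)$. For any nonnegative functions $\gamma_j$ that sum to one, the M-step returns the parameter $\theta(\gamma)$ with

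$$\pi_j=P\gamma_j,\qquad \mu_j=\frac{P[\gamma_jX]}{\pi_j},\qquad \Sigma=S-\sum_j\pi_j(\mu_j-\bar X)(\mu_j-\bar X)^\top. \tag{2.1}$$

One iteration maps $\theta$ to $\theta^+=\theta(\gamma(\cdot\,;\theta))$. The iterates are denoted by $\theta^{(t)}$.

The *gain* of $\theta$ over the best single Gaussian is $P\log q_\theta-P\log\varphi(\cdot\,;\bar X,S)$. We write it as $g(\theta)$ at the population level and $g_n(\theta)$ at the sample level. Its suprema over $K$-component mixtures are $g^{[K]}$ and $g_n^{[K]}$. In particular $g^{[1]}=g_n^{[1]}=0$.

For $K=2$, take $a$ with $a^\top Sa=1$ and $\pi\in(0,1)$. Put $v=\pi(1-\pi)$ and let $0<\delta<v^{-1/2}$. The *split* $\theta(a,\pi,\delta)$ has weights $(\pi,1-\pi)$ and

$$\mu_1=\bar X+(1-\pi)\delta Sa,\qquad \mu_2=\bar X-\pi\delta Sa,\qquad \Sigma=S-v\delta^2Saa^\top S.$$

Every output of (2.1) with two distinct means is a split. For $L=2$, let $\rho(a)$ be the correlation between $a^\top X$ and the discriminant $(\mu_1^*-\mu_2^*)^\top\Sigma^{*-1}X$.

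## 3 Convergence of the population level EM algorithm

We first describe the fixed points.

**Theorem 1.** *Let $\theta$ be a fixed point of population EM, with any number of components.*

*(a) For arbitrary true means, every vector $\Sigma^{-1}(\mu_i-\mu_j)$ lies in the span of the vectors $\Sigma^{*-1}(\mu_k^*-\mu_\ell^*)$.*

*(b) If the true means are collinear and $\theta$ has at least $L$ distinct means, then $q_\theta=p$.*

We say that EM *converges to the truth* if $\Sigma^{(t)}\to\Sigma^*$ and the fitted mixing measure converges weakly to the true one. It *collapses* if $\Sigma^{(t)}\to\operatorname{Cov}X$ and the mixing measure converges to the point mass at $\mathbb EX$.

**Theorem 2.** *Let the true means be collinear and $K\ge L$. Then $g^{[L-1]}<g(\theta^*)$, and population EM converges to the truth if and only if $g(\theta^{(t)})>g^{[L-1]}$ for some $t$. If $L=2$ and no such $t$ exists, EM collapses.*

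**Corollary 3.** *Let the true means be collinear. Start from $K$ means drawn independently from $p$, equal weights and covariance $h^2\operatorname{Cov}X$. For every small enough $h>0$, the probability that population EM converges to the truth tends to one as $K\to\infty$.*

The corollary gives no bound on $K$, which may have to be exponential in $d$.

**Remark 1 (Arbitrary means).** For almost every $a$, the projection $U=a^\top X$ is a univariate mixture with $L$ distinct means, so Corollary 3 applies to it. Let $\gamma_\ell^U$ be its posterior probabilities and put $w=\Sigma^*a/(a^\top\Sigma^*a)$. Then

$$\mathbb E[X\mid U]=wU+\sum_\ell\gamma_\ell^U\,(\mu_\ell^*-w\,a^\top\mu_\ell^*).$$

The regressors are linearly independent, so one least squares fit returns every $\mu_\ell^*$, and then $\Sigma^*$. At the population level, univariate EM and a regression therefore recover every mixture (1.1). Lifting a univariate fit is an idea of Lindsay and Basak [14].

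The next theorem shows that collapse occurs.

**Theorem 4.** *Let $K=L=2$ and $\pi_1^*\ne1/2$, and fix $\pi\in(0,1/2)$. There is $\delta_0>0$ such that population EM started at $\theta(a,\pi,\delta)$ behaves as follows.*

*(a) If $a^\top X$ has nonpositive skewness and $\delta\le\delta_0$, it collapses.*

*(b) If $a^\top X$ has positive skewness and $\delta\le\delta_0|\rho(a)|$, it converges to the truth.*

*The set of collapsing starts has nonempty interior.*

For an isotropic random direction, the probability of success is thus at most $1/2$ when $\delta\le\delta_0$, and it tends to $1/2$ as $\delta\to0$. This holds however large the separation is. EM fails when the lighter component starts on the wrong side.

## 4 Theoretical analysis of the sample level EM algorithm

### 4.1 Any number of collinear components

**Theorem 5.** *Let the true means be collinear, $K=L$ and $\eta>0$. If $n\ge C_\eta\,d\log^2n$, the following hold with probability at least $1-1/n$.*

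*(a) The likelihood has a unique maximizer $\hat\theta$, up to labels. It satisfies $g_n(\hat\theta)\ge g_n^{[L-1]}+c$ and*

$$\operatorname{dist}(\hat\theta,\theta^*)\le C\sqrt{(d+\log n)/n}.$$

*(b) Every start with $g_n(\theta^{(0)})\ge g_n^{[L-1]}+\eta$ satisfies $\operatorname{dist}(\theta^{(t)},\hat\theta)\le C_\eta e^{-ct}$ for all $t\ge1$.*

For $d\ge\log n$, the error has the order $\sqrt{d/n}$ of the minimax lower bound in [4].

### 4.2 Two components: a nearly sharp certificate

A fixed margin $\eta$ is too much to ask of a random start in high dimension. For two components the margin can be lowered almost to the noise level.

**Theorem 6.** *Let $K=L=2$. There is a constant $C_1$ such that, if $n\ge C_1d\log^4n$, the following holds with probability at least $1-1/n$. Theorem 5(a) holds, and every start with*

$$n\,g_n(\theta^{(0)})\ge C_1\,d\log^4n \tag{4.1}$$

*satisfies $\operatorname{dist}(\theta^{(t)},\hat\theta)\le Ce^{-c(t-t_0)}$ for all $t\ge t_0$, where*

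$$t_0=C\,g_n(\theta^{(0)})^{-5/3}\log^3n\le Cn^{5/3}.$$

*In particular, $\hat\theta$ is the only stationary point of the likelihood that satisfies (4.1).*

The order $d$ in (4.1) cannot be improved.

**Proposition 7.** *Let $K=L=2$, $d\ge C\log n$ and $n\ge Cd\log^2n$. With probability at least $1-2/n$, there is a start with $n\,g_n(\theta^{(0)})\ge d/3$ from which every iterate has a weight at most $2/n$.*

**Proof sketch of Theorem 6.** Suppose that an iterate has gain above the threshold and barely moves. If its lighter component lies far out in the tail, either that component loses weight or a Stein identity forces the gain to be small. Otherwise, a sign-change argument shows that the fit is close to the true law along its own direction. The Stein identity then shows that this direction is correlated with the discriminant. Together these facts place the iterate in a compact set, on which Theorem 1 leaves only the truth.

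## 5 Initialization

Let $K=L=2$. Put $\nu=3$ if $\pi_1^*\ne1/2$ and $\nu=4$ otherwise. Given a set of directions $a$, the *line search* returns the split with the highest likelihood among

$$\theta(a,\pi,\delta),\qquad \pi\in\{1/3,\,1/2,\,2/3\},\qquad \delta\in\{2^{-i}:1\le i\le\log_2n\}.$$

**Theorem 8.** *On the event of Theorem 6, the following holds for all directions $a$ simultaneously. If $|\rho(a)|^{2\nu}\ge Cd\log^4n/n$, the line search along $a$ returns a start with $g_n\ge c|\rho(a)|^{2\nu}$, and this start satisfies (4.1).*

We consider two sets of directions, each rescaled so that $a^\top Sa=1$.

- *Random directions* are $S^{-1/2}\xi$ for $\lceil\log n\rceil$ independent standard Gaussian vectors $\xi$.
- *Moment directions* use the second half of the sample, standardized by the mean and covariance of the first half. Call these points $Y_i$. Take the average $\hat u$ of $(|Y_i|^2-d)Y_i$ and a bottom eigenvector of the average $\hat H$ of $(|Y_i|^2-d)Y_iY_i^\top$. View both as linear forms in the original coordinates. Such statistics are well known [8, 16].

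**Corollary 9.** *With probability at least $1-3/n$, EM started by the line search converges to the MLE, with $t_0$ polynomial in $d$ and $\log n$, in each of these cases:*

*(a) random directions and $n\ge Cd^{\nu+1}\log^4n$;*

*(b) moment directions and $n\ge Cd^2\log^4n$.*

We do not claim that the exponent in (a) is optimal. For balanced mixtures, Davis, Díaz and Wang [8] conjecture that no polynomial-time method improves on the order $d^2$ in (b).

## Appendix A. Preliminaries

EM commutes with invertible affine maps, and the gain and the distance are invariant under them. We therefore assume $\mathbb EX=0$ and $\operatorname{Cov}X=I$. Then $cI\preceq\Sigma^*\preceq I$, and the projections of $X$ on unit vectors are uniformly sub-Gaussian with bounded densities.

Let $V$ be the span of the true means. The projection of $X$ on $V^\perp$ is standard Gaussian and independent of the projection on $V$. For collinear means we take $V=\mathbb Re_1$ and put $Z=e_1^\top X$.

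Write $\lambda=\log n$, $\varepsilon^2=d\lambda^2/n$ and $\|F\|^2=\mathbb EF(X)^2$. At the sample level, $\varepsilon$ is below a small constant. At the population level, read $\varepsilon=0$.

**Lemma A.1.** *Let $\{F_\xi\}$ be indexed by a subset of the ball of radius $n^{C_0}$ in $\mathbb R^{C_0d}$, with*

$$|F_\xi(x)-F_{\xi'}(x)|\le n^{C_0}(1+|x|)^{C_0}|\xi-\xi'|.$$

*Suppose each $|F_\xi(x)|$ is at most $C_0\{1+(a^\top x)^2+(w^\top x)^2\}$ for some unit vectors $a,w$ that may depend on $\xi$. With probability at least $1-n^{-2}$,*

$$|(\mathbb E_n-\mathbb E)F_\xi|\le C(\varepsilon\|F_\xi\|+\varepsilon^2)\qquad\text{for all }\xi.$$

*Proof.* The envelope is sub-exponential. Splitting according to whether it exceeds $C\lambda$ gives

$$\mathbb E|F_\xi|^r\le(C\lambda)^{r-2}\|F_\xi\|^2+C^rr!\,n^{-2}\qquad(r\ge2).$$

Bernstein's inequality then bounds the deviation by $C(\|F_\xi\|+1/n)\sqrt{x/n}+C\lambda x/n$, with probability at least $1-2e^{-x}$. Take $x=Cd\lambda$ and a union bound over a net of mesh $n^{-C}$. On the event $\max_i|X_i|\le n$, the Lipschitz bound extends the result to all $\xi$. ∎

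We apply this lemma to finitely many families. Each is built from a bounded number of linear forms and scalars of polynomial size. Data-dependent quantities such as $\bar X$ are treated as parameters. Let $\mathcal E$ be the event on which all these bounds hold, $\max_i|X_i|\le n$, and the standard sub-Gaussian bound

$$|\bar X|+\|S-I\|_{\rm op}+\max_j\big|(\mathbb E_n-\mathbb E)[\gamma_j(X;\theta^*)(1,X)]\big|\le C\sqrt{(d+\lambda)/n} \tag{A.1}$$

holds. Then $\mathbb P(\mathcal E)\ge1-1/n$. All sample level arguments take place on $\mathcal E$.

For responsibilities $\gamma$ with M-step $(\pi,M,\Sigma)=\theta(\gamma)$, define

$$\mathcal F(\gamma)=-P\sum_j\gamma_j\log\frac{\gamma_j}{\pi_j}-\frac12\log\det(S^{-1}\Sigma).$$

For a parameter $\theta$, define

$$\mathcal K(\theta)=\mathrm{KL}(\pi^+\|\pi)+\sum_j\pi_j^+\,\mathrm{KL}\big(\mathcal N(\mu_j^+,\Sigma^+)\,\|\,\mathcal N(\mu_j,\Sigma)\big).$$

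**Lemma A.2.** *The following hold at both levels, with $g_n$ in place of $g$ at the sample level.*

*(a) Every M-step output satisfies $cI\preceq\Sigma\preceq2I$ and $\pi_j|\mu_j|^2\le C\{\pi_j\log(e/\pi_j)+\varepsilon^2\}$.*

*(b) $\mathcal F(\gamma)\le g(\theta(\gamma))$ and $g(\theta)+\mathcal K(\theta)=\mathcal F(\gamma(\cdot\,;\theta))\le C$. In particular, $g(\theta^+)\ge g(\theta)+\mathcal K(\theta)$.*

*(c) Replacing $\gamma_i$ and $\gamma_j$ by their sum lowers $\mathcal F$ by at most*

$$\frac12\log\Big(1+\frac{\pi_i\pi_j}{\pi_i+\pi_j}\|\mu_i-\mu_j\|_\Sigma^2\Big).$$

*If $i$ is the heaviest class, this is at most $C\{\pi_j\log(e/\pi_j)+\varepsilon^2\}$.*

*Proof.* (a) For a unit vector $a$ and $r\ge0$,

$$\pi_j(a^\top\mu_j)^2\le P[\gamma_j(a^\top X)^2]\le\pi_jr+P\{(a^\top X)^2-r\}_+\le\pi_jr+C(e^{-cr}+\varepsilon^2).$$

The last step uses Lemma A.1. Take $r=C\log(e/\pi_j)$, capped at $n$ at the sample level. Next,

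$$a^\top\Sigma a\ge P\min\{1,\min_j(a^\top X-a^\top\mu_j)^2\}\ge c,$$

by the bounded density and Lemma A.1. Finally, $\Sigma\preceq S\preceq 2I$.

(b) This is the variational form of EM [17]. By Jensen's inequality,

$$P\sum_j\gamma_j\log\{\pi_j\varphi(X;\mu_j,\Sigma)/\gamma_j\}\le P\log q_\theta,$$

with equality at $\gamma=\gamma(\cdot\,;\theta)$. At $\theta=\theta(\gamma)$, the left side is $\mathcal F(\gamma)$ plus the log-likelihood of the best Gaussian. With $\gamma=\gamma(\cdot\,;\theta)$, moving from $\theta$ to $\theta^+$ raises it by $\mathcal K(\theta)$. For the upper bound, the first term of $\mathcal F$ is nonpositive, and at most $K-1$ eigenvalues of $S^{-1}\Sigma$ differ from one.

(c) By the log-sum inequality, merging does not lower the first term of $\mathcal F$. It adds $\frac{\pi_i\pi_j}{\pi_i+\pi_j}(\mu_i-\mu_j)(\mu_i-\mu_j)^\top$ to $\Sigma$. The last claim follows from (a). ∎

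**Lemma A.3.** *Let $Z'$ be sub-Gaussian and let $G\sim\mathcal N(0,1)$ be independent of it. Suppose the moments of $Z'$ and $G$ agree below order $r$, and $\mathbb EZ'^r-\mathbb EG^r=\kappa$. If $|h^{(r+1)}(y)|\le He^{C|y|}$ and $|\rho|\le1$, then*

$$\mathbb Eh(\rho Z'+\sqrt{1-\rho^2}\,G)-\mathbb Eh(G)=\frac{\kappa\rho^r}{r!}\,\mathbb Eh^{(r)}(G)+O(H|\rho|^{r+1}).$$

*Proof.* The left side equals $\mathbb E\bar h(Z')-\mathbb E\bar h(G)$, where $\bar h(z)=\mathbb Eh(\rho z+\sqrt{1-\rho^2}\,G)$. Expand $\bar h$ at zero to order $r$. We have $|\bar h^{(r+1)}(z)|\le CH|\rho|^{r+1}e^{C|z|}$ and $\bar h^{(r)}(0)=\rho^r\{\mathbb Eh^{(r)}(G)+O(H\rho^2)\}$. ∎

## Appendix B. Proofs of Theorems 1 and 2 and Corollary 3

### B.1 Sign changes

We use the variation diminishing property of the Gaussian kernel [13]. It says that if $\mathbb R$ splits into $r+1$ consecutive intervals, possibly single points, on each of which a finite signed measure has one sign, then its convolution with a Gaussian has at most $r$ sign changes.

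**Lemma B.1.** *(a) Consider two positive combinations of univariate Gaussian densities, each with at most $m$ terms and a variance common to its own terms. Their difference has at most $2m$ sign changes.*

*(b) Let $q$ be such a mixture with $m$ distinct means and responsibilities $\gamma_j$. The space $T=\operatorname{span}\{y^2,\gamma_j,y\gamma_j:j\le m\}$ has dimension $2m+1$, and its elements have at most $2m$ sign changes.*

*(c) Let $T$ be an $r$-dimensional space of real analytic functions, each with fewer than $r$ sign changes. Let $\Delta\not\equiv0$ be real analytic with fewer than $r$ sign changes, and let $h\Delta$ be integrable for all $h\in T$. Then $\int h\Delta\ne0$ for some $h\in T$.*

*Proof.* (a) Factor out the Gaussian with the smaller variance. Up to sign, what remains is a positive measure minus at most $m$ atoms.

(b) The functions $\gamma_j,y\gamma_j$ are independent because the functions $e^{\mu_jy},ye^{\mu_jy}$ are, and $y^2$ grows faster than all of them. The space $qT$ is spanned by the derivatives of $q$ in its unnormalized weights, its means and its variance. So each element of $qT$ is a pointwise limit of scaled differences as in (a). Such limits cannot gain sign changes.

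(c) Partition $\mathbb R$ into $r$ nondegenerate intervals $I_i$ on each of which $\Delta$ has one sign. If $\Delta$ were orthogonal to $T$, the map $h\mapsto(\int_{I_i}h|\Delta|)_{i\le r}$ would take values in a hyperplane. Some nonzero $h$ would then lie in its kernel. That $h$ changes sign inside each of the $r$ intervals, a contradiction. ∎

### B.2 Proof of Theorem 1

Merge components with equal means, and let $m$ be the number that remain.

(a) Put $s=\nabla\log q_\theta=-\Sigma^{-1}\sum_j\gamma_j(x)(x-\mu_j)$. At a fixed point,

$$\mathbb E[\gamma_j(X-\mu_j)]=0,\qquad \mathbb E\sum_j\gamma_j(X-\mu_j)(X-\mu_j)^\top=\Sigma.$$

These equations give $\mathbb E[sX^\top]=-I$ and $\mathbb E[\nabla^2q_\theta/q_\theta]=0$. The latter means $\mathbb E\nabla s=-\mathbb E[ss^\top]$.

For a unit vector $w\in V^\perp$, Stein's identity gives

$$\mathbb E[w^\top(\nabla s)w]=\mathbb E[(w^\top X)(w^\top s)]=-1.$$

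Hence $\mathbb E(w^\top s)^2=1$, and $\mathbb E(w^\top s+w^\top X)^2=1-2+1=0$. So $w^\top s(x)=-w^\top x$ for all $x$.

Comparing the linear parts gives $\Sigma^{-1}w=w$. Comparing the bounded parts gives $\sum_j\gamma_j(x)\,w^\top\mu_j=0$, so $w^\top\mu_j=0$ for all $j$. Thus the means lie in $V$, and $\Sigma$ preserves $V$. Since $\Sigma^*$ also preserves $V$, the claim follows.

(b) By the proof of (a), $q_\theta$ and $p$ have the same standard Gaussian factor on $V^\perp$, so we may assume $d=1$. The fixed point equations say that $p-q_\theta$ is orthogonal to the space $T$ of Lemma B.1(b). Since $m\ge L$, this difference has at most $2m$ sign changes. By Lemma B.1(c), it vanishes. ∎

### B.3 Proof of Theorem 2

**Lemma B.2.** *Let $\theta_t$ be population M-step outputs with $K$ components and $\mathcal K(\theta_t)\to0$. Along a subsequence, the covariance and the mixing measure converge to those of a fixed point $\bar\theta$ with at most $K$ components, and $g(\theta_t)\to g(\bar\theta)$.*

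*Proof.* By Lemma A.2(a), we may assume that the weights and the covariance converge, as do the means whose limiting weights are positive. Let $\bar\theta$ consist of these components. Since $\mathcal K(\theta_t)\to0$, the sequence $\theta_t^+$ has the same limits.

For a discarded component, $\mathbb E\gamma_j(X;\theta_t)=\pi_{t,j}^+\to0$. Its contribution to (2.1) also vanishes, by Lemma A.2(a). The remaining responsibilities therefore converge in $L^2$ to those of $\bar\theta$. Passing to the limit in (2.1) gives $\bar\theta^+=\bar\theta$. Finally,

$$g(\theta_t)=\mathcal F(\gamma(\cdot\,;\theta_t))-\mathcal K(\theta_t)\to\mathcal F(\gamma(\cdot\,;\bar\theta))=g(\bar\theta).\qquad∎$$

Apply the lemma to the updates of a maximizing sequence with $L-1$ components. This shows that $g^{[L-1]}$ is attained. Identifiability [22] then gives $g^{[L-1]}<g(\theta^*)$.

Along EM the gain increases and is bounded, so $\mathcal K(\theta^{(t)})\to0$. Every subsequence thus has a further subsequence converging to a fixed point $\bar\theta$ with $g(\bar\theta)=\lim_tg(\theta^{(t)})$.

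If this limit exceeds $g^{[L-1]}$, then $\bar\theta$ has at least $L$ distinct means, and it is the truth by Theorem 1(b). Otherwise $\bar\theta$ is not the truth, so it has fewer than $L$ distinct means. For $L=2$ it is then $\mathcal N(0,I)$. ∎

### B.4 Proof of Corollary 3

As $K\to\infty$, the initial density converges almost surely, at almost every $x$, to the mixture $p_h$ obtained by replacing $\Sigma^*$ with $\Sigma^*+h^2I$. By Jensen's inequality, its logarithm is at least $-C_{h,d}(1+|x|^2+K^{-1}\sum_j|\mu_j|^2)$. Fatou's lemma shows that $\liminf_Kg(\theta^{(0)})$ is at least the gain of $p_h$. That gain tends to $g(\theta^*)$ as $h\to0$, so Theorem 2 applies. ∎

## Appendix C. Proof of Theorem 5

Let $K=L$. Call an M-step output *$D$-regular* if all its weights, and all distances between its means, are at least $1/D$.

**Lemma C.1.** *There is a sample level fixed point $\hat\theta$ with $\operatorname{dist}(\hat\theta,\theta^*)\le C\sqrt{(d+\lambda)/n}$ and the following property. For every $D$ there is $c_D>0$ such that, if $\varepsilon\le c_D$, EM started at any $D$-regular $\theta$ with $\mathcal K(\theta)\le c_D$ satisfies $\operatorname{dist}(\theta^{(t)},\hat\theta)\le Ce^{-ct}$ for $t\ge1$.*

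*Proof.* Write the responsibilities as $\gamma_j\propto\exp(b_j+w_j^\top x)$, with $(b_L,w_L)=0$. Let $\zeta=(b_j,w_j)_{j<L}$, and let $\zeta^*$ correspond to $\theta^*$. An M-step followed by an E-step defines maps $\mathsf M$ and $\mathsf M_n$ of $\zeta$, at the population and sample levels.

These maps are explicit smooth functions of $S$ and of the moments $P[\gamma_j(1,X)]$. On a set $|\zeta|\le D'$ we have $P\gamma_j\ge c_{D'}$ and $\Sigma\succeq cI$. The derivatives of the moments are the matrices $P[\gamma_j(1_{i=j}-\gamma_i)(1,X)(1,X)^\top]$. Lemma A.1 therefore gives, on that set and in operator norm,

$$|\mathsf M_n-\mathsf M|+\|\nabla\mathsf M_n-\nabla\mathsf M\|\le C_{D'}\varepsilon,\qquad \|\nabla^2\mathsf M\|\le C_{D'}. \tag{C.1}$$

*Contraction.* The map $\mathsf M$ commutes with orthogonal maps that fix $e_1$. Hence $\nabla\mathsf M(\zeta^*)=J_1\oplus(J_2\otimes I_{d-1})$, where $J_1\oplus J_2$ is the Jacobian for $d=2$.

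The Jacobian of $\theta\mapsto\theta^+$ at $\theta^*$ is $I-\mathcal I_c^{-1}\mathcal I_o$, where $\mathcal I_c\succeq\mathcal I_o$ are the complete and observed Fisher information matrices [9]. A derivative of the mixture density is a sum of Gaussians with distinct means, multiplied by polynomials. It vanishes only if all these polynomials do, and then the parameter direction is zero. So $\mathcal I_o\succ0$, and the eigenvalues lie in $[0,1)$.

The maps $\mathsf M$ and $\theta\mapsto\theta^+$ compose the same two steps in opposite orders, so their Jacobians have the same nonzero eigenvalues. There is thus a norm, equivalent to the Euclidean norm uniformly in $d$, in which $\|\nabla\mathsf M(\zeta^*)\|\le1-c$.

By (C.1), $\mathsf M_n$ is a contraction on a ball $\mathcal B$ of fixed radius around $\zeta^*$. By (A.1), $|\mathsf M_n(\zeta^*)-\zeta^*|\le C\sqrt{(d+\lambda)/n}$. So $\mathsf M_n$ maps $\mathcal B$ into itself, and its fixed point there defines $\hat\theta$. The M-step is Lipschitz in $\zeta$, so these bounds transfer to $\operatorname{dist}$.

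*Capture.* A $D$-regular $\theta$ has $|\zeta|\le D'$ and $|w_i-w_j|\ge1/D'$ for some $D'$ that depends on $D$. Pinsker's inequality, the formula for the Gaussian divergence and (C.1) give

$$|\mathsf M(\zeta)-\zeta|\le C_D\{\sqrt{\mathcal K(\theta)}+\varepsilon\}.$$

The map $\mathsf M$ preserves the span of $e_1$ and the $w_j$. After a rotation, we may therefore take $d\le L$. The set of such $\zeta$ is then compact, and by Theorem 1(b) its only fixed points are the relabelings of $\zeta^*$. For small $c_D$, a relabeling of $\zeta$ must lie in $\mathcal B$. ∎

*Proof of Theorem 5.* Suppose $g_n(\theta^{(0)})\ge g_n^{[L-1]}+\eta$. Merging two classes of the responsibilities of any iterate gives $\mathcal F\le g_n^{[L-1]}$, so the merge costs at least $\eta$. By Lemma A.2(c), every $\theta^{(t)}$ with $t\ge1$ is $D$-regular for some $D=D(\eta)$. Since the gain is bounded, $\mathcal K(\theta^{(t)})\le c_D$ within $C/c_D$ steps. Lemma C.1 now gives (b), with $\hat\theta$ the fixed point of that lemma.

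For (a), we show that such starts exist. By Lemma A.1, the sample and population values of $\mathcal F$ differ by at most $C_{D'}\varepsilon$ on $|\zeta|\le D'$, for any number of classes up to $L$. Evaluating at $\zeta^*$ gives $g_n^{[L]}\ge g(\theta^*)-C\varepsilon$.

Now take any $\theta$ with $L-1$ components and a small $\pi_0>0$. Merge each class of weight below $\pi_0$ into the heaviest class, and apply an M-step. The result has $|\zeta|\le D'(\pi_0)$, and the loss of gain is at most $C\{\pi_0\log(e/\pi_0)+\varepsilon^2\}$. Hence

$$g_n^{[L-1]}\le g^{[L-1]}+C\pi_0\log(e/\pi_0)+C_{\pi_0}\varepsilon.$$

By Theorem 2, for small $\pi_0$ and $\varepsilon$ we get $g_n^{[L]}>g_n^{[L-1]}+\eta_0$, where $\eta_0=\{g(\theta^*)-g^{[L-1]}\}/2$.

From any $\theta$ with margin $\eta_0$, EM increases the gain and converges to $\hat\theta$. So $\hat\theta$ is a global maximizer. Any other maximizer is a fixed point with this margin, and therefore equals $\hat\theta$ up to labels. ∎

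## Appendix D. Proof of Theorem 6

Let $K=L=2$ and $\tau=C_1\lambda^2\varepsilon^2$, so that (4.1) reads $g_n(\theta^{(0)})\ge\tau$. Let $\kappa_r$ be the cumulants of $Z$. Then $\kappa_3\ne0$ if $\nu=3$, while $\kappa_3=0$ and $\kappa_4<0$ if $\nu=4$.

### D.1 Reduction to one dimension

Consider a split $\theta(a,\pi,\delta)$, labeled so that $\pi\le1/2$. Put

$$U=a^\top(X-\bar X),\qquad \sigma^2=1-v\delta^2,\qquad \beta=\delta/\sigma^2.$$

Let $q$ be the density of $\pi\mathcal N((1-\pi)\delta,\sigma^2)+(1-\pi)\mathcal N(-\pi\delta,\sigma^2)$, and let $f=\log(q/\phi)$. Then $g_n(\theta)=\mathbb E_nf(U)$.

With $\Lambda(z)=1/(1+e^{-z})$, the responsibility of the first component is $\gamma(U)$, where

$$\gamma(y)=\Lambda(b+\beta y),\qquad b=\log\frac{\pi}{1-\pi}-\frac{\beta^2\sigma^2(1-2\pi)}2\le0.$$

Define $l(y)=\pi+v\delta y$ and $k=\gamma-l$. Direct computation shows that $k$ is orthogonal to $1$ and $y$ in $L^2(q)$, and that

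$$f'=\beta k.$$

Inside $\mathbb E$, $\mathbb E_n$ and $\|\cdot\|$, functions of $y$ are evaluated at $U$.

Let $u=a/|a|$ and $\rho=u_1$, which is $\rho(a)$ up to the orientation of $e_1$. Let $\alpha=|a-a_1e_1|$. The variable $U_\rho=u^\top X$ has the law of $\rho Z+\sqrt{1-\rho^2}\,G$, and we call its density $p_\rho$. By (A.1), $U=(1+O(\varepsilon))U_\rho+O(\varepsilon)$.

We measure the size of an EM step by

$$R=|\mathbb E_nk|+|\mathbb E_n[kX]|.$$

Indeed, $\mathbb E_nk=\pi^+-\pi$ and $\mathbb E_n[k(X-\bar X)]=\pi^+(\mu_1^+-\bar X)-\pi(\mu_1-\bar X)$. Pinsker's inequality and Lemma A.2(a) then give, for M-step outputs,

$$R^2\le C(1+\beta)^2\mathcal K(\theta). \tag{D.1}$$

Now let $\theta=\theta^{(t)}$ with $t\ge1$. Lemma A.2(c), applied to the responsibilities of $\theta^{(t-1)}$, gives $\tau\le-\frac12\log\sigma^2$. With Lemma A.2(a), this yields

$$c\tau\le v\delta^2\le C\{\pi\log(e/\pi)+\varepsilon^2\}.$$

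For large $C_1$, it follows that

$$\pi\ge c\tau/\lambda,\qquad 1-\sigma^2\le C\pi\log(e/\pi),\qquad c\tau\le\beta^2\le C\log(e/\pi)\le C\lambda. \tag{D.2}$$

The constants here do not depend on $C_1$. In particular $\pi,\beta\ge1/n$, so Lemma A.1 applies to the functions below.

### D.2 A Stein inequality

**Lemma D.1.** *Under (D.2),*

$$\alpha\beta\|k\|^2\le C\varepsilon\|k'\|+C(1+\beta)\big(\sqrt\lambda\,\varepsilon\|k\|+\varepsilon^2+R\big).$$

*Proof.* Since $\gamma'=\beta\gamma(1-\gamma)$,

$$k'=\beta\{k(1-2l)-k^2+l(1-l)\}-v\delta.$$

We have $\mathbb E_nU=0$ and $\mathbb E_nU^2=1$, so $\beta\,\mathbb E_n[l(1-l)]=\beta v\sigma^2=v\delta$. Hence

$$\beta\,\mathbb E_nk^2\le-\mathbb E_nk'+C\beta R.$$

Assume $\alpha>0$ and let $w=(a-a_1e_1)/\alpha$. Stein's identity gives $\mathbb E[k\,w^\top X]=\alpha\,\mathbb Ek'$, while $|\mathbb E_n[k\,w^\top X]|\le R$. Therefore

$$\alpha\beta\,\mathbb E_nk^2\le\alpha|(\mathbb E_n-\mathbb E)k'|+|(\mathbb E_n-\mathbb E)[k\,w^\top X]|+C(1+\beta)R.$$

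Now $|k|\le C(1+|U|)$ and $|k'|\le C(1+\beta)$. Truncation at $C\sqrt\lambda$ gives $\|k\,w^\top X\|+\|k^2\|\le C(\sqrt\lambda\|k\|+1/n)$. Apply Lemma A.1 to $k'/(1+\beta)$, $k\,w^\top X$ and $k^2$. ∎

### D.3 Large slopes

**Lemma D.2.** *There is a constant $B$ such that, for large $C_1$, the conditions (D.2), $\beta\ge B$ and $g_n(\theta)\ge\tau$ imply $R\ge c\,g_n(\theta)/\lambda$.*

*Proof.* By (D.2), $\pi\to0$ and $\sigma^2\to1$ as $B\to\infty$. Thus

$$\gamma(y)\le2\pi\exp\{\beta y-(1-o_B(1))\beta^2/2\}. \tag{D.3}$$

We first show that

$$\|\gamma\|^2\le C(\lambda\varepsilon^2+R). \tag{D.4}$$

*Case 1: $\mathbb E\gamma\le\pi/2$.* Then $\|\gamma\|^2\le\pi/2$. Lemma A.1 and (D.2) give $\mathbb E_n\gamma\le3\pi/4$. So $R\ge\pi/4$, and (D.4) holds.

*Case 2: $\mathbb E\gamma>\pi/2$.* The components of $U$ have bounded means and variance $|a|^2-(1-\Sigma^*_{11})a_1^2$. If $\alpha\le1/2$, this variance is at most $1-c$, and (D.3) gives $\mathbb E\gamma\le\pi/2$ for large $B$. Hence $\alpha>1/2$.

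By (D.3), $\gamma\le\pi/4$ on $\{U\le\beta/4\}$. Therefore

$$\pi/4\le\|\gamma\|\,\mathbb P(U>\beta/4)^{1/2}\le C\|\gamma\|e^{-c\beta^2}.$$

For large $B$, this gives $\|l\|\le C\pi\beta\le\|\gamma\|/2$. So $\|k\|\ge\|\gamma\|/2$ and $\|k'\|\le\beta\|\gamma\|+\pi\beta\le C\beta\|k\|$. Lemma D.1 now gives (D.4).

Next we bound the gain. The second fitted component has likelihood at most that of the best Gaussian. Therefore

$$g_n(\theta)\le\log(1-\pi)-\mathbb E_n\log(1-\gamma).$$

Since $b\le0$, we have $-\log(1-\gamma)\le\gamma+C\gamma^2(1+\beta|U|)$. Also $|U|\le C\sqrt\lambda+(U^2-C^2\lambda)_+$. Lemma A.1, the bound $\beta\le C\sqrt\lambda$ and (D.4) give

$$g_n(\theta)\le R+C\lambda(\|\gamma\|^2+\varepsilon^2)\le C(\lambda^2\varepsilon^2+\lambda R).$$

For large $C_1$, the term $C\lambda^2\varepsilon^2$ is at most $g_n(\theta)/2$. ∎

### D.4 Bounded slopes

Fix $B\ge2$ as in Lemma D.2, and put $N=\|f'\|=\beta\|k\|$.

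**Lemma D.3.** *Every split with $1/n\le\pi\le1/2$ and $1/n\le\beta\le B$ satisfies the following.*

*(a) $|f^{(r)}(y)|\le CNe^{C|y|}$ for $1\le r\le5$. Moreover $N\le C\pi\beta^3$, and $N\le C\beta^4$ if $\pi=1/2$.*

*(b) $|g_n(\theta)-\mathbb Ef(U_\rho)|\le C(\varepsilon N+\varepsilon^2)$.*

*(c) $\displaystyle|\rho|^\nu\le C\Big(N+\varepsilon+\frac{\varepsilon^2}{\pi\beta^2}+\frac R{\pi\beta^4}\Big)$.*

*Proof.* We first build a basis of $T=\operatorname{span}\{1,y,y^2,\gamma,y\gamma\}$ that does not degenerate as $\pi\to0$ or $\beta\to0$.

Put $\omega=\Lambda(b)\in(0,1/2]$, so that $c\pi\le\omega\le\pi$. Let

$$\Gamma(z)=\frac{e^z}{1-\omega+\omega e^z},\qquad\text{so that}\qquad\gamma(y)=\omega\Gamma(\beta y).$$

The function $\Gamma$ is smooth in $(\omega,z)\in[0,1/2]\times\mathbb R$. With $\bar v=\omega(1-\omega)$, its derivatives of orders $2,3,4$ at zero equal $1-\omega$ times

$$1-2\omega,\qquad 1-6\bar v,\qquad (1-2\omega)(1-12\bar v).$$

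The determinant of the $z^3$ and $z^4$ coefficients of $\Gamma$ and $z\Gamma$ is therefore

$$\frac{4\Gamma'''(0)^2-3\Gamma''(0)\Gamma''''(0)}{144}=\frac{(1-\omega)^2}{144}>0.$$

So for $i=3,4$ there is a combination $\Psi_i(z)=z^i+O(z^5)$ of $1,z,z^2,\Gamma,z\Gamma$, with coefficients smooth in $\omega\in[0,1/2]$. Set $\psi_i(y)=\beta^{-i}\Psi_i(\beta y)$ for $i=3,4$, and $\psi_i(y)=y^i$ for $i=0,1,2$.

These five functions extend continuously to the compact set of $(\omega,\beta)\in[0,1/2]\times[0,B]$, with $\psi_i=y^i$ at $\beta=0$. They are linearly independent throughout this set, by their Taylor expansions. Their derivatives up to order five are bounded by $Ce^{C|y|}$. Since $\Gamma\le1/\omega$, we also have

$$|\psi_i(y)|\le Cy^2/(\pi\beta^2)\qquad(i=3,4). \tag{D.5}$$

By Lemma B.1(b) and passage to the limit, every combination of the $\psi_i$ has at most four sign changes.

(a) We have $f'\in T$. The Gram matrix of the $\psi_i$ on $[-1,1]$ is uniformly nonsingular by compactness. Both $q$ and the density of $U$ are bounded below on that interval. Hence the largest coefficient of $f'$ is comparable to $N$, and also to $\|f'\|_{L^2(q)}$. This gives the derivative bounds.

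Since $k$ is the residual of $\gamma$ after projection on affine functions,

$$\|k\|_{L^2(q)}\le\|\gamma-\gamma(0)-\gamma'(0)y\|_{L^2(q)}\le C\pi\beta^2.$$

If $\pi=1/2$, then $\gamma''(0)=0$ and the bound improves to $C\beta^3$.

(b) Apply Lemma A.1 to $f-f(0)$, which is bounded by $C(1+y^2)$ and has norm at most $CN$. By (a), replacing $U$ with $U_\rho$ costs at most $C\varepsilon N$.

(c) We claim that

$$\max_{i=3,4}\Big|\int\psi_i\,(p_\rho-\phi)\Big|\ge c|\rho|^\nu. \tag{D.6}$$

By Lemma A.3, the integrals divided by $\rho^\nu$ extend continuously to $\rho=0$. Their values there are $(\kappa_\nu/\nu!)\int\psi_iH_\nu\phi$, where $H_\nu$ is the Hermite polynomial.

Both $p_\rho-\phi$, for $\rho\ne0$, and $H_\nu\phi$ are nonzero and orthogonal to $1,y,y^2$. Both have at most four sign changes. By Lemma B.1(c), the two normalized integrals never vanish together. Compactness in $(\omega,\beta,\rho)$ proves (D.6).

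We now bound the same integrals from above, in four steps.

1. The derivative bounds give $|\int\psi_ip_\rho-\mathbb E\psi_i|\le C\varepsilon$.
2. Lemma A.1 and (D.5) give $|(\mathbb E_n-\mathbb E)\psi_i|\le C\{\varepsilon+\varepsilon^2/(\pi\beta^2)\}$.
3. The function $\psi_i$ is a quadratic plus $(c_1+c_2\beta y)k(y)/(\omega\beta^i)$, with $c_1,c_2$ bounded. Quadratics have the same mean under $\mathbb E_n$ and under $q$. So $|\mathbb E_n\psi_i-\int\psi_iq|\le CR/(\pi\beta^4)$.
4. Let $\chi(y)=\phi(y)^{-1}\int_y^\infty(\psi_i-\int\psi_i\phi)\phi$. Then $y\chi-\chi'=\psi_i-\int\psi_i\phi$ and $|\chi(y)|\le Ce^{C|y|}$. Integration by parts gives $\int\psi_i(q-\phi)=\int\chi f'q$, which is $O(N)$.

Adding these bounds proves (c). ∎

**Lemma D.4.** *There are constants $c_0$ and $D$ such that, for large $C_1$, the conditions (D.2), $\beta\le B$, $g_n(\theta)\ge\tau$ and $R\le c_0g_n(\theta)^{4/3}$ imply that $\theta$ is $D$-regular.*

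*Proof.* Write $g_n=g_n(\theta)$ and $x=|\rho|^\nu+\varepsilon$. Jensen's inequality gives $\int f\phi\le0$. Lemmas A.3 and D.3(a,b) therefore give $g_n\le C(Nx+\varepsilon^2)$. For large $C_1$,

$$g_n\le CNx\le C\pi\beta^3x. \tag{D.7}$$

Consequently,

$$\frac{\varepsilon^2}{\pi\beta^2}\le\frac{Cx}{C_1},\qquad \frac R{\pi\beta^4}\le\frac{R}{(\pi\beta^3)^{4/3}}\le Cc_0x.$$

For large $C_1$ and small $c_0$, both terms can be absorbed in Lemma D.3(c). Thus

$$|\rho|^\nu\le C(N+\varepsilon). \tag{D.8}$$

Inserting this in (D.7) gives $N^2\ge cg_n$.

Multiply Lemma D.1 by $\beta$ and use $\beta\|k'\|=\|f''\|\le CN$. This gives

$$\alpha N^2\le C\big(\sqrt\lambda\,\varepsilon N+\varepsilon^2+R\big).$$

Since $\tau\le g_n\le C$, we obtain $\alpha\le C(C_1^{-1/2}+c_0)\le1/2$. So $|\rho|\ge1/2$, and (D.8) gives $N\ge c$. By Lemma D.3(a), $\pi\beta^3\ge c$. Hence $\pi$ and $\beta$ are bounded below, which proves regularity. ∎

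### D.5 Completion of the proof

Let $t\ge1$. By Lemmas D.2 and D.4, either $\theta^{(t)}$ is $D$-regular or $R\ge c\,g_n(\theta^{(t)})^{4/3}/\lambda$. In view of (D.1) and (D.2), either Lemma C.1 applies to $\theta^{(t)}$, or

$$g_n(\theta^{(t+1)})-g_n(\theta^{(t)})\ge\mathcal K(\theta^{(t)})\ge c\,g_n(\theta^{(t)})^{8/3}/\lambda^3.$$

Under the second alternative, the gain doubles from any level $x$ within $C\lambda^3x^{-5/3}$ steps. The gain is bounded. Summing over dyadic levels shows that Lemma C.1 applies within $C\lambda^3g_n(\theta^{(0)})^{-5/3}$ steps.

Theorem 5(a) identifies the limit as the MLE. The last claim holds because stationary points of the likelihood are fixed points of EM. ∎

## Appendix E. The remaining proofs

### E.1 Proof of Theorem 8

Exchanging the labels turns $(a,2/3)$ into $(-a,1/3)$. If $\nu=3$, take $\pi=1/3$ and the sign of $a$ for which $\kappa_3\rho>0$. If $\nu=4$, take $\pi=1/2$.

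For $r\ge3$ we have $f^{(r)}(y)=\beta^r\Lambda^{(r-1)}(b+\beta y)$, and $b=\log\frac\pi{1-\pi}+O(\beta^2)$. Hence

$$\mathbb Ef^{(\nu)}(G)=\beta^\nu\{s_\nu+O(\beta)\},\qquad s_3=v(1-2\pi)>0,\qquad s_4=-1/8.$$

In both cases $\kappa_\nu\rho^\nu s_\nu>0$. For small $\beta$, Lemma A.3 gives

$$\mathbb Ef(U_\rho)-\int f\phi\ge c|\rho\beta|^\nu.$$

For small $\beta$ we also have $-(\log q)''=1-f''\ge1/2$. The Bakry–Émery inequality [2] then gives $\mathrm{KL}(\phi\|q)\le\int f'^2\phi$. By Lemma D.3(a), $N\le C\beta^\nu$ and $-\int f\phi=\mathrm{KL}(\phi\|q)\le C\beta^{2\nu}$. Lemma D.3(b) now yields

$$g_n(\theta)\ge c|\rho\beta|^\nu-C\beta^{2\nu}-C(\varepsilon\beta^\nu+\varepsilon^2). \tag{E.1}$$

Choose the grid value $\delta$ within a factor two of $c'|\rho|$, for a small constant $c'$. Since $|\rho|^\nu\ge C\lambda\varepsilon$ with $C$ large, we obtain $g_n\ge c|\rho|^{2\nu}\ge\tau$. ∎

### E.2 Proof of Corollary 9

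(a) Condition on the data. Gaussian vectors are rotation invariant and $\|S-I\|_{\rm op}\le1/2$. So each direction has $|\rho|\ge c/\sqrt d$ with probability at least $1-1/e$. All directions fail with probability at most $1/n$. Theorems 8 and 6 finish the proof.

(b) Both statistics are rotation equivariant. Conditionally on the first half of the sample, we may therefore write $Y=AX+m$ with $\|A-I\|_{\rm op}+|m|\le C\varepsilon$.

The third and fourth cumulant tensors of $X$ are $\kappa_3e_1^{\otimes3}$ and $\kappa_4e_1^{\otimes4}$. Put $r=\operatorname{tr}(AA^\top)-d$, which is $O(d\varepsilon)$. Expanding the moments gives

$$\mathbb E\hat u=\kappa_3e_1+O(\varepsilon+d\varepsilon^2),\qquad \mathbb E\hat H=(2+r)I+\kappa_4e_1e_1^\top+O(\varepsilon+d\varepsilon^2).$$

Outside an event of probability $n^{-10}$, we have $\big||Y|^2-d\big|\le C\sqrt d\,\lambda$ and $|Y|^2\le Cd\lambda$. Truncating at this event has negligible bias. The truncated summands have norm at most $Cd^{3/2}\lambda^2$ and matrix variance at most $Cd^2\lambda^3$. The matrix Bernstein inequality [18] bounds both fluctuations by

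$$C\big(\sqrt{d^2\lambda^4/n}+d^{3/2}\lambda^3/n\big),$$

with probability at least $1-1/n$.

All these errors are small when $n\ge Cd^2\lambda^4$. If $\nu=3$, the direction $\hat u$ has $|\rho|\ge1/2$. If $\nu=4$, then $\kappa_4<0$ and the bottom eigenvector of $\hat H$ has $|\rho|\ge1/2$. Apply Theorems 8 and 6. ∎

### E.3 Proof of Theorem 4

We use the notation of Section D.1 at the population level, so $a=u$ and $U=U_\rho$. The skewness of $U$ is $\kappa_3\rho^3$.

Part (b) follows from (E.1) with $\varepsilon=0$, which holds in the same way for any fixed $\pi<1/2$, and from Theorem 2.

For (a), put $\mathbf m=\pi\mu_1=v\delta u$. Then $\pi^+-\pi=\mathbb Ek$ and $\mathbf m^+-\mathbf m=\mathbb E[kX]$. Let $\pi$ range over a compact subinterval of $(0,1/2)$ and let $\beta$ be small, so that $|\mathbf m|\asymp\beta$. Assume $\kappa_3\rho\le0$ and put $Q=|\rho|^3+\beta^3$.

Both $k$ and $yk$ have mean zero under $q$. Apply Lemma A.3 with $r=3$ to $p_\rho$ and to $q$. The latter is a noisy standardized Bernoulli variable with third cumulant $v(1-2\pi)\delta^3$. We have

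$$k''(y)=\beta^2v(1-2\pi)+O(\beta^3(1+|y|)),\qquad |k^{(r)}|\le C\beta^r\quad(r=3,4).$$

It follows that $|\pi^+-\pi|\le C\beta^3Q$ and

$$u^\top(\mathbf m^+-\mathbf m)=\tfrac12\beta^2v(1-2\pi)\{\kappa_3\rho^3-v(1-2\pi)\delta^3\}+O(\beta^3Q)\asymp-\beta^2Q.$$

Let $\bar k(z)=\mathbb Ek(\rho z+\sqrt{1-\rho^2}\,G)$. Stein's identity gives

$$\mathbb E[kX]=u\,\mathbb Ek'+e_1\,\mathbb E[Z\bar k(Z)-\bar k'(Z)].$$

The last expectation vanishes for affine $\bar k$, so it is at most $C\sup|\bar k''|\le C\rho^2\beta^2$ in absolute value. The part of $\mathbf m^+$ orthogonal to $u$ therefore adds at most $C\rho^4\beta^3$ to $|\mathbf m^+|$. We conclude that

$$|\mathbf m|-|\mathbf m^+|\ge c\beta^2Q\ge c|\mathbf m|^5,\qquad |\pi^+-\pi|\le C|\mathbf m|\,(|\mathbf m|-|\mathbf m^+|).$$

The sign condition persists. Indeed, $e_1^\top\mathbf m^+=\operatorname{Cov}(Z,\gamma(U))$ has the sign of $\rho$, because $\gamma$ is increasing.

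By induction, the weight moves by at most $C|\mathbf m^{(0)}|^2$ in total, so it stays in the compact subinterval when $\delta_0$ is small. Also $|\mathbf m^{(t)}|=O(t^{-1/4})$. Hence EM collapses.

Finally, fix an open interval around $\pi$ with closure in $(0,1/2)$. The splits with weight in this interval, negative skewness and small $\delta$ form a relatively open set of M-step outputs. Its preimage under the continuous map $\theta\mapsto\theta^+$ is a nonempty open set of collapsing starts. ∎

### E.4 Proof of Proposition 7

Let $\tilde X_i=S^{-1/2}(X_i-\bar X)$. Sub-Gaussian concentration and (A.1) show that, with probability at least $1-2/n$,

$$0.9d\le|\tilde X_i|^2\le1.1d\quad\text{for all }i,\qquad |\tilde X_1^\top\tilde X_i|\le0.1d\quad\text{for }i\ne1.$$

Suppose the responsibilities of the first class satisfy $|\gamma(X_i)-1_{i=1}|\le n^{-3}$ for all $i$. The M-step gives $\pi=(1+O(n^{-2}))/n$ and $\sigma^2=1-O(d/n)$. The standardized first mean is $\tilde X_1+O(n^{-1})$. The new log-odds at $X_i$ are therefore

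$$-\log n+\tilde X_1^\top\tilde X_i-|\tilde X_1|^2/2+O(1+d^2/n).$$

This is at least $d/3$ for $i=1$ and at most $-d/3$ otherwise. Since $d\ge C\log n$, the supposition persists at every iteration.

Start from the M-step for $\gamma(X_i)=1_{i=1}$. By Lemma A.2(b), its gain is at least

$$\mathcal F(\gamma)\ge\frac{v\delta^2}2-\frac{2\log n}n\ge\frac d{3n}.\qquad∎$$
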